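\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Interpolation for multiquadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many conditions do $s$ general double points impose on the forms of multidegree $(2,\ldots,2)$ on a product of projective spaces? We answer this question for every product and every $s$. In particular, we prove the conjecture of Abo and Brambilla on defective Segre--Veronese varieties in bidegree $(2,2)$, and we find the rank of a general multiquadratic form.
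\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\P^{n_1}\times\cdots\times\P^{n_k}$ be a product of complex projective spaces, of dimension $n=\sum n_i$. A form on $X$ is \emph{multiquadratic} if it has degree $2$ in each group of variables. Given $s$ general points of $X$, we would like to know how many multiquadratic forms are singular at all of them.

We abbreviate the product to $X=(n_1,\ldots,n_k)$, and we denote the vector space of these singular forms by $\sL_X(s)$. The spaces of all multiquadratic forms and of all multilinear forms have dimensions
$$N=N(X)=\prod_{i=1}^k\binom{n_i+2}{2}\qquad\text{and}\qquad h=\prod_{i=1}^k(n_i+1).$$
A double point has length $n+1$, so the \emph{virtual dimension} of the series is
$$\vdim\sL_X(s)=N-s(n+1).$$
The series is \emph{special} if its dimension exceeds $\max\{\vdim\sL_X(s),0\}$. We say that $X$ is \emph{nonspecial} if none of the series $\sL_X(s)$ is special. By Terracini's lemma, $\dim\sL_X(s)$ is the codimension of the $s$th secant variety of the Segre--Veronese embedding of $X$ in multidegree $(2,\ldots,2)$. Special series thus correspond to defective secant varieties.

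The same question can be asked in any multidegree. For one factor it was answered by Alexander and Hirschowitz \cite{AH}. For two factors, Abo and Brambilla \cite[Conjecture 5.5]{AB13} proposed a complete list of the defective cases, and Galuppi and Oneto \cite{GO} confirmed it when both degrees are at least $3$. This was extended to any number of factors by Abo, Brambilla, Galuppi and Oneto \cite{ABGO} and by Ballico \cite{Ballico}, who also allows quadratic factors provided the two largest factors have degree at least $3$. As explained in \cite{ABGO}, degrees $1$ and $2$ are harder, because an induction has to pass through infinite families of defective varieties.

In multidegree $(2,\ldots,2)$, special series were found by Catalisano, Geramita and Gimigliano \cite{CGG05,CGG08}, Bocci \cite{Bocci} and Abrescia \cite{Abrescia}. They come from squaring a multilinear form through the points. The Abo--Brambilla conjecture predicts that with two factors, special series occur only on $(1,m)$, $(2,m)$, $(3,3)$ and $(3,4)$. The product $(1,m)$ is completely understood \cite{Abrescia}, as are products of lines \cite{LP}, and Ballico \cite{BallicoLine} gives a criterion for adding a factor $\P^1$. For an arbitrary $X$, the best result is that of Taveira Blomenhofer and Casarotti \cite{BC}. It leaves open about $2n$ values of $s$ around $N/(n+1)$, which are the values that decide the generic rank. We close this gap.

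\begin{thmA}
Let $X=(n_1,\ldots,n_k)$, with $k\geq2$ and $1\leq n_1\leq\cdots\leq n_k$. The series $\sL_X(s)$ is special exactly in the following cases:
\begin{itemize}
\item $X=(1,m)$ and $m+2\leq s\leq 2m+1$,
\item $X=(2,m)$ and $s=3m+1$ or $3m+2$,
\item $X=(3,3)$ and $s=14$ or $15$,
\item $X=(3,4)$ and $s=19$, and
\item $X=(1,1,m)$ with $m\leq3$, and $s=4m+3$.
\end{itemize}
In each of these cases the series has dimension $\binom{h-s+1}{2}$, and it is spanned by the squares of the multilinear forms through the points.
\end{thmA}

The \emph{rank} of a multiquadratic form is the least number of terms needed to write it as a sum of products $\ell_1^2\cdots\ell_k^2$, with $\ell_i$ linear in the $i$th group of variables. For a general form it is the least $s$ with $\sL_X(s)=0$, which we denote by $\rho(X)$. We always have $\rho(X)\geq h$ and $\rho(X)\geq N/(n+1)$, and Theorem A shows that the better of these bounds is attained.

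\begin{thmB}
A general multiquadratic form on $X$ has rank
$$\rho(X)=\max\left\{h,\left\lceil\frac{N}{n+1}\right\rceil\right\}.$$
\end{thmB}

We prove Theorem A by induction on $n$, specializing most of the points onto a hyperplane in one factor. The substance of the theorem lies in the cases of two and three factors. After discussing squares in Section \ref{squares}, we set up the degeneration in Section \ref{degen}. It is a variant of the differential Horace method of \cite{AH}, in which several points may approach the hyperplane inside one fiber and leave a whole linear space behind. This lets the induction pass through the special series. The residual series are linear in one factor, and we study them in Section \ref{linear}. We treat two factors in Sections \ref{small} and \ref{large}, and three or more in Section \ref{many}.

\section{Squares of multilinear forms}\label{squares}

We begin with the classical construction behind all of the special series.

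\begin{lemma}\label{sq}
Let $s=h-j$ with $1\leq j\leq n+1$, and let $q_1,\ldots,q_j$ be a basis of the multilinear forms through $s$ general points.
\begin{enumerate}
\item The $q_i$ restrict to a basis of the linear forms on any previously fixed $\P^{j-1}$ in the ambient space of the Segre embedding.
\item The quadratic forms in the $q_i$ form a subspace of $\sL_X(s)$ of dimension $\binom{j+1}{2}$.
\item If this subspace is all of $\sL_X(s)$, then the same is true for all larger $s$, and $\sL_X(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Segre variety is nondegenerate, so $s$ general points on it span a complement to the given $\P^{j-1}$. This is (1). Taking the $\P^{j-1}$ inside a tangent space and through the point of tangency, we see that $q=(q_1:\cdots:q_j)$ maps $X$ dominantly to $\P^{j-1}$. This gives (2). It also gives (3), since the pullback of a quadric is singular at a general point of $X$ if and only if the quadric is singular at its image.
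\end{proof}

The first family in Theorem A is known \cite{Abrescia}, but we will need its explicit description.

\begin{proposition}\label{one}
Theorem A holds for $X=(1,m)$. For $m+1\leq s\leq 2m+2$, the series $\sL_X(s)$ consists of the quadratic forms in the $2m+2-s$ bilinear forms through the points.
\end{proposition}

\begin{proof}
Take $s=m+1$. We may assume the $i$th point lies over the $i$th coordinate point of $\P^m$ and over the zero of a linear form $\ell_i$ on $\P^1$. A form $\sum_{i\leq j}f_{ij}(x)y_iy_j$ is singular at the points exactly when each $f_{ij}$ is a multiple of $\ell_i\ell_j$. So the series consists of the quadratic forms in the $\ell_iy_i$, and its dimension $\binom{m+2}2$ is the virtual one. The series with fewer points are then nonspecial, and those with more points are given by Lemma \ref{sq}.
\end{proof}

\section{Degenerating toward a hyperplane}\label{degen}

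Write $X=\P^p\times Y$, and put $\nu=\dim Y$, $M=N(Y)$ and $\rho=\rho(Y)$. If $Y=\P^m$, then $\rho=m+1$. Let $x_0,\ldots,x_p$ be coordinates on $\P^p$, and let $H=\P^{p-1}\times Y$ be the divisor $x_p=0$. We denote by $\sM$ the space of forms of multidegree $(1,2,\ldots,2)$ on $X$. It has dimension $(p+1)M=N(X)-N(H)$.

Say the last factor of $Y$ is $\P^m$. A \emph{$c$-cluster} is a set of points $(o,y_1),\ldots,(o,y_c)$ of $H$ which agree in every factor but the last, where $y_1,\ldots,y_c\in\P^m$ are linearly independent. Its \emph{span} is $\{o\}\times\langle y_1,\ldots,y_c\rangle$. A $1$-cluster is just a point of $H$.

Suppose we are given $a$ points of $H$, some clusters with $e$ points in total, and $b$ points outside $H$. We attach three series to these data:
\begin{itemize}
\item $\sT$ consists of the multiquadratic forms on $H$ which are singular at the $a$ points and vanish on the spans of the clusters;
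\item $\sU$ consists of the $F\in\sM$ which are singular at the $b$ points, and for which $F|_H$ is singular at the $e$ points;
\item $\sR$ consists of the members of $\sU$ vanishing at the $a$ points.
\end{itemize}
When all the clusters are single points, the next result is the differential Horace lemma; compare \cite{AH,Chandler} and \cite[Theorem 2.9]{AB13}.

\begin{proposition}\label{horace}
We have $\dim\sL_X(a+e+b)\leq\dim\sT+\dim\sR$. Suppose moreover that the $a$ points are general, and that no nonzero multiquadratic form on $Y$ is singular at the images of the $b$ points. Then
$$\dim\sR=\max\{\dim\sU-a,0\}.$$
\end{proposition}

\begin{proof}
We may assume all the points lie in the chart $x_0=1$. Choose distinct nonzero constants $\gamma_1,\ldots,\gamma_e$. Move the $j$th cluster point $v_j$ off $H$ by setting $x_p=\gamma_j\epsilon$ and keeping its other coordinates. For $\epsilon\neq0$, a multiquadratic form on $X$ can be written uniquely as $\epsilon G+x_pF$, with $G$ a form on $H$ and $F\in\sM$. Singularity at the $a+e+b$ points is a system of linear equations on $(G,F)$. At the first $a+e$ points we divide by $\epsilon$ all the equations except the one for $\partial/\partial x_p$. The coefficients remain polynomial in $\epsilon$, and at $\epsilon=0$ the equations say:
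\begin{enumerate}
\item $G$ is singular and $F$ vanishes at the $a$ points;
\item $G+\gamma_jF|_H$ is singular and $F$ vanishes at $v_j$;
\item $F$ is singular at the $b$ points.
\end{enumerate}
By semicontinuity it is enough to bound the dimension of the space of solutions.

Given a solution and a cluster, let $g$ and $f$ be the symmetric bilinear forms defined by $G$ and $F$ on $\{o\}\times\P^m$. By (2) we have $(g+\gamma_jf)(y_j,\cdot)=0$ and $f(y_j,y_j)=0$. Hence $g(y_j,y_j)=0$. For $i\neq j$ we also get $g(y_i,y_j)=0$, because $\gamma_i\neq\gamma_j$. Thus $G\in\sT$. The solutions with $G=0$ form $\sR$, which proves the inequality.

A member of $\sU$ vanishing on $H$ is $x_p$ times a form on $Y$ singular at the images of the $b$ points. Under the extra hypothesis $\sU$ therefore restricts injectively to $H$, and general points of $H$ impose the expected number of conditions on it.
\end{proof}

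The hypothesis on the $b$ points holds if they are general and $b\geq\rho$. The dimensions of $\sT$, $\sU$ and $\sR$ are upper semicontinuous, so for general data we may bound each of them by a different specialization.

\begin{remark}\label{extra}
The proof allows further linear conditions on our forms. A condition on the restriction to $H$ is passed to $\sT$. Vanishing along a subvariety disjoint from $H$ becomes the vanishing of $F$ there. The vanishing of $\partial/\partial x_p$ at a point of $H$ becomes the vanishing of $F$ at that point.
\end{remark}

We now put the proposition in numerical form. For $t\geq\rho$, we say \emph{$I(t)$ holds} if the double points of $X$ at $\rho$ general points of $X$ and $t-\rho$ general points of $H$ impose independent conditions on $\sM$. The conditions stay independent if we drop points or move more of them off $H$. Let $a$ be the largest number of general double points imposing independent conditions on the multiquadratic forms on $H$, and write
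$$N(H)=an+r_0,\qquad N(X)=\sigma(n+1)+r\quad(0\leq r\leq n),\qquad t=\sigma-a.$$
Then $X$ is nonspecial if and only if $\dim\sL_X(\sigma)=r$ and $\sL_X(\sigma+1)=0$. If $r\leq1$, the second condition follows from the first.

\begin{proposition}\label{step}
With this notation:
\begin{enumerate}
\item If $I(t)$ holds and $t\geq\rho+\max\{r_0-r,0\}$, then $\dim\sL_X(\sigma)=r$.
\item If $I(t+1)$ holds and $t+1\geq\rho+r_0$, then $\sL_X(\sigma+1)=0$.
\item If $I(t)$ holds, $t\geq\rho$, $r\leq r_0+1$ and $\sL_H(a+1)=0$, then $\sL_X(\sigma+1)=0$.
\end{enumerate}
In particular, $X$ is nonspecial if $I(t+1)$ holds and $t\geq\rho+r_0$.
\end{proposition}

\begin{proof}
We have $\dim\sM=t(n+1)+a+r-r_0$. Apply Proposition \ref{horace} with $e$ general $1$-clusters. In $\sU$, each of them imposes all but one of the conditions of a double point.

For (1), take $e=\max\{r_0-r,0\}$ and $b=t-e$. Then $\dim\sT=r_0-e$ and $\dim\sR=r-r_0+e$. For (2), take $e=r_0$ and $b=t+1-e$. Then $\sT=0$ and $\dim\sU-a=r-n-1<0$. For (3), put $a+1$ points on $H$ and take $e=0$, $b=t$. Then $\sT=0$ and $\dim\sU\leq a+1$.
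\end{proof}

The integer $t$ is close to the rational number
$$\theta=\frac{N(X)}{n+1}-\frac{N(H)}{n}=\frac{M(p+1)(2n-p)}{2n(n+1)}.$$

\begin{corollary}\label{crude}
Suppose $H$ is nonspecial. If $\theta\geq n+\rho-1$, then $t\geq\rho+r_0$. If $t\geq\rho+r_0$ and $I(\fl\theta+1)$ holds, then $X$ is nonspecial.
\end{corollary}

\begin{proof}
Here $r_0\leq n-1$ and $t=\theta-\frac r{n+1}+\frac{r_0}n$. So $t-r_0>\theta-n$, which gives the first claim. Also $t\leq\fl\theta+1$, so Proposition \ref{step}(1) applies. If $r\leq r_0+1$ we conclude by (3). Otherwise $t<\theta$, and we conclude by (2).
\end{proof}

\section{Forms which are linear in one factor}\label{linear}

In this section we give criteria for $I(t)$. They rest on the splitting technique of Abo, Ottaviani and Peterson \cite{AOP}, as adapted in \cite{AB09}. By a \emph{fiber} we mean a subvariety $\P^p\times\{y\}$; it imposes $p+1$ conditions on $\sM$. A form $F\in\sM$ is singular at $(x,y)$ if and only if it vanishes on the fiber over $y$ and $F(x,\cdot)$ is singular at $y$. In particular, independent conditions remain independent when a double point is replaced by its fiber.

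A decomposition $\C^{p+1}=\bigoplus V_\beta$ into \emph{blocks} writes $F$ as a sum of forms $F_\beta$ on $\P V_\beta\times Y$. A double point at $(x,y)$ with $x\in V_\beta$ imposes a double point on $F_\beta$ and a fiber on each of the other summands. So if every point lies over some block, independence can be checked one block at a time. The simplest instance is the following; compare \cite[Section 4]{ABGO}.

\begin{lemma}\label{split}
Suppose $u$ general double points impose independent conditions on the multiquadratic forms on $Y$. If $\rho\leq t\leq(p+1)u$ and $u\nu+t\leq M$, then $I(t)$ holds.
\end{lemma}

\begin{proof}
Take the coordinate axes as blocks, and put at most $u$ points over each. In each block it suffices that $u$ double points and $t-u$ general simple points of $Y$ be independent, and they are since $u(\nu+1)+t-u\leq M$. At most $u\leq\rho$ of the points lie outside $H$.
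\end{proof}

For $Y=\P^m$ this is too weak, as two double points are already dependent on quadrics. We use blocks of dimension $2$ and $3$ instead.

\begin{lemma}\label{blocks}
The following general double points impose independent conditions on forms of bidegree $(1,2)$:
\begin{enumerate}
\item $u$ points of $\P^1\times\P^{u-1}$, in which case no nonzero form remains;
\item $\fl{3u/2}$ points of $\P^2\times\P^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose coordinates as in Proposition \ref{one}. Each $f_{ij}$ is now linear and divisible by $\ell_i\ell_j$, so it is zero, and there are $u(u+1)$ forms and as many conditions. Part (2) follows from the result of Abo and Brambilla \cite[Corollary 1.4]{AB09} that $s$ general double points of $\P^2\times\P^u$ impose the expected number of conditions in bidegree $(1,2)$ unless $(u,s)=(2j+1,3j+2)$ for some $j\geq1$.
\end{proof}

\begin{lemma}\label{main}
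Let $Y=\P^m$ and $1\leq u\leq m$. Put $\delta=1$ if $p$ is even and $\delta=0$ if $p$ is odd. If
$$2t\leq(p+1)u\qquad\text{and}\qquad(m-1)u+2(t+f+\delta)\leq(m+1)^2,$$
then $t$ general double points and $f$ general fibers impose independent conditions on $\sM$. If also $p\geq3$ and $t\geq m+1$, then $I(t)$ holds.
\end{lemma}

\begin{proof}
Put $v=m+1-u$ and $C=\fl{u/2}v+\binom{v+1}2$. Then $C\geq v(m+1)/2$, so the second hypothesis gives $t+f-u+\delta\leq C$.

Split $\C^{p+1}$ into blocks of dimension $2$, together with one block of dimension $3$ if $p$ is even. Put at most $u_d=\fl{du/2}$ of the points over a block of dimension $d$; the first hypothesis says there is room. If $p\geq3$, we arrange that all the blocks but one, of dimension $2$, lie in $x_p=0$. Then at most $u<\rho$ points lie outside $H$. Both claims now follow if we show that $u_d$ double points and $\max\{t+f-u_d,0\}$ fibers are independent on $\P^{d-1}\times\P^m$.

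Divide the coordinates on $\P^m$ into $w=u+d-2$ variables $y'$ and $m+1-w$ variables $z$. Choose the double points general in $z=0$, and write
$$F=F'(x,y')+\sum_j z_jG_j(x,y')+F''(x,z).$$
The double points require $F'$ to be singular and the bilinear forms $G_j$ to vanish. These conditions are independent by Lemma \ref{blocks}. If $R$ is the space of bilinear forms in $(x,y')$ through the points, the remaining series contains
$$E=R\cdot\langle z\rangle\ \oplus\ \langle x\rangle\cdot\Sym^2\langle z\rangle.$$
It is enough to see that the fibers are independent on $E$, and this is an open condition on $R$. By distributing the points evenly over the coordinate points of $\P^{d-1}$, we specialize $R$ to a space $\bigoplus x_iR_i$ of the same dimension, with $\dim R_i\geq w-\lceil u/2\rceil$. Then $E=\bigoplus x_iE_i$, where $E_i$ is a space of quadrics with
$$\dim E_i\geq(w-\lceil u/2\rceil)(m+1-w)+\binom{m+2-w}2 .$$
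The right side is $C$ for $d=2$, and $C-\fl{u/2}-1$ for $d=3$. In both cases it is at least $t+f-u_d$. A general fiber imposes a general simple point on each $E_i$, so we are done.
\end{proof}

\begin{corollary}\label{bound}
Let $Y=\P^m$, $p\geq3$ and $t\geq m+1$. Then $I(t)$ holds if $t\leq(p+1)m(m+1)/(2n)$. If $p=3$, it holds for $t\leq2m-2$.
\end{corollary}

\begin{proof}
In the first case take $u=\lceil2t/(p+1)\rceil\leq m$. Then
$$(m-1)u+2t\leq\frac{2tn}{p+1}+m-1\leq(m+1)^2-2.$$
In the second case take $u=m-1$.
\end{proof}

One more splitting takes care of clusters and their spans.

\begin{lemma}\label{cluster}
Let $Y=\P^m$, fix $o\in\P^p$, and let $y_1,\ldots,y_c\in\P^m$ be general, $c\leq m$.
\begin{enumerate}
\item Suppose $t$ general double points and $c$ general fibers are independent in bidegree $(1,2)$ on $\P^{p-1}\times\P^m$, and $t\leq\binom{m+2-c}2$. Then $t$ general double points of $X$ and the double points at the $(o,y_i)$ impose $(t+c)(n+1)-\binom c2$ conditions on $\sM$.
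\item Suppose $t$ general double points are independent in bidegree $(1,2)$ on $\P^{p-1}\times\P^m$, and $t\leq M-\binom{c+1}2$. Then $t$ general double points of $X$ and the space $\{o\}\times\langle y_1,\ldots,y_c\rangle$ impose $t(n+1)+\binom{c+1}2$ conditions on $\sM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the blocks $\langle o\rangle$ and a complement, and put the $t$ points over the complement. The conditions on that block are independent by assumption. In the block $\langle o\rangle$ we have the quadrics singular along, respectively containing, $\langle y_1,\ldots,y_c\rangle$, and we impose $t$ general simple points on them. The bounds on $t$ say that these points are independent.
\end{proof}

When we use (1) to bound $\dim\sU$, we lose at most one condition for each cluster point. Up to $p-1$ of the $t$ points may serve as $1$-clusters, since any $p$ points of $\P^p$ lie on a hyperplane.

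\section{Two factors in low dimension}\label{small}

We now prove Theorem A for $(2,m)$, $(3,m)$ and $(4,4)$. In these cases the hyperplane has special series of its own.

\begin{proposition}\label{two}
For $X=(2,m)$, the series $\sL_X(3m)$ has its virtual dimension $6$. It consists of the quadratic forms in the three bilinear forms through the points, and Theorem A holds for $X$.
\end{proposition}

\begin{proof}
For $m=1$ the dimension is $6$ by Proposition \ref{one}. For $m\geq2$, apply Proposition \ref{horace} with $p=m$, $Y=\P^2$ and $(a,e,b)=(3m-3,0,3)$. Lemma \ref{split} with $u=1$ gives $\dim\sU=3m-3$. So $\sR=0$, and the dimension is $6$ by induction. The rest follows from Lemma \ref{sq}.
\end{proof}

\begin{proposition}\label{three}
The product $(3,m)$ is nonspecial for $m\geq5$. The series $\sL_{(3,3)}(13)$ and $\sL_{(3,4)}(18)$ have their virtual dimensions $9$ and $6$.
\end{proposition}

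\begin{proof}
Unless stated otherwise we take $p=3$ and $Y=\P^m$. Then $a=3m$ and $r_0=6$ by Proposition \ref{two}, and $I(2m-2)$ holds by Corollary \ref{bound}. Since $N(X)=(m+4)(5m-5)+30$, we have
$$t=2m-5+\fl{30/(m+4)}.$$

\emph{Case 1: $m=3,4$.} Apply Proposition \ref{horace} with $e=0$ and $b=2m-2$. We have $\dim\sT=6$ and $\dim\sU=12$, so $\dim\sR$ is $3$ and $0$, respectively.

\emph{Case 2: $m=5,6$.} Take $b=m+1$ and one $c$-cluster, with $c=m-3$. Lemma \ref{main} with $u=m-1$ shows that $b$ double points and $c$ fibers are independent on $\P^2\times\P^m$. By Lemma \ref{cluster}(1) we get $\dim\sU\leq3m$, so $\sR=0$. By Lemma \ref{sq}(1), the span of the cluster imposes $\binom{c+1}2$ conditions on $\sL_H(3m)$. Hence $\dim\sL_{(3,5)}(23)=3$ and $\sL_{(3,6)}(28)=0$, both as expected. For $m=5$ we may also put $16$ points on $H$. The span, a line, then imposes three conditions on the $3$-dimensional series $\sL_H(16)$, so $\sL_{(3,5)}(24)=0$.

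\emph{Case 3: $m=7,8$.} Take $p=m$ and $Y=\P^3$. Then $\rho=4$, and $I(5)$ holds by Lemma \ref{split} with $u=1$. For $m=7$ we have $(t,r_0,r)=(4,0,8)$, and Proposition \ref{step} applies. For $m=8$ we have $(t,r_0,r)=(5,8,6)$, and part (3) gives $\sL_X(38)=0$. Returning to $p=3$, where $(t,r_0,r)=(13,6,6)$, part (1) gives $\dim\sL_X(37)=6$.

\emph{Case 4: $m\geq9$.} Here $t+1\leq2m-2$. For $m\geq10$ we have $t\geq m+7=\rho+r_0$. For $m=9$ we have $(t,r_0,r)=(15,6,4)$. In both situations parts (1) and (2) of Proposition \ref{step} apply.
\end{proof}

For three more series, there are too few points outside $H$ for us to spare any for clusters. We make the points outside $H$ special instead.

\begin{proposition}\label{triads}
We have $\dim\sL_{(3,3)}(14)=3$, $\dim\sL_{(3,4)}(19)=1$ and $\sL_{(4,4)}(25)=0$. Consequently Theorem A holds for $(3,3)$, $(3,4)$ and $(4,4)$.
\end{proposition}

\begin{proof}
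By Lemma \ref{sq} and Proposition \ref{three}, only the upper bounds need proof. Write $X=\P V\times\P W$, with $\P V=\P^p$ the first factor. A \emph{triad} is a set of three points $(x_i,y_i)$, general subject to the $y_i$ lying on a line $\ell'$. We put $a$ general points on $H$, and arrange the others into triads and single points as follows.
$$\begin{array}{c|ccc}
X&a&\text{triads}&\text{single points}\\\hline
(3,3)&9&1&2\\
(3,4)&12&2&1\\
(4,4)&18&2&1
\end{array}$$
We will show that the series restricts injectively to $H$, and then bound its image.

\emph{Step 1: the kernel.} The kernel is $x_p\sR$, where we use no clusters. The images of the points outside $H$ span $\P W$, so by Proposition \ref{horace} it suffices to show $\dim\sU\leq a$. We have $W=\bigoplus W_\alpha$, with a $2$-dimensional summand for each triad and a $1$-dimensional one for each single point. View $F\in\sU$ as a functional on $V\otimes\Sym^2W$. It vanishes on the fibers through the points, hence on each $V\otimes\Sym^2W_\alpha$. On $V\otimes W_\alpha\otimes W_\beta$ it kills $x\otimes y\otimes W_\beta$ for each point $(x,y)$ over $W_\alpha$, and likewise with $\alpha$ and $\beta$ exchanged.

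For two single points these are $2$ independent conditions, and for a triad and a single point they are $5$. For two triads $(x_i,y_i)$ and $(x_i',y_i')$ we have two $6$-dimensional spaces of conditions. If $p=3$, specialize to $x_1=x_1'$ and $x_2=x_2'$. The two spaces then meet in the span of the $x_i\otimes y_i\otimes y_i'$ for $i=1,2$, so there are at least $10$ conditions. If $p=4$, we may assume the spans of the $x_i$ and of the $x'_i$ meet in the multiples of $x=x_1+x_2+x_3$. An element of both spaces has the form $\sum x_i\otimes y_i\otimes w_i=x\otimes\omega$. Then $\omega=y_i\otimes w_i$ for all three $i$, so $\omega=0$ and there are $12$ conditions.

In the three cases we find that $\dim\sU$ is at most $3+3+2$, $6+3+3$ and $8+5+5$. Each of these is at most $a$.

\emph{Step 2: the conditions on $H$.} Given a triad, let $\Pi$ be the plane spanned by the $x_i$, and let $\ell$ be its intersection with $x_p=0$. Put $\Sigma=\ell\times\ell'\subset H$. By Proposition \ref{one}, a form singular at the triad restricts on $\Pi\times\ell'$ to a quadratic form in three decomposable bilinear forms. Its restriction to $\Sigma$ therefore lies in $\Sym^2Z$, where $Z$ is spanned by three general decomposable bilinear forms on $\Sigma$. Thus $\ell$ and $\ell'$ are general lines, and $Z$ is a general $3$-dimensional space of bilinear forms on $\Sigma$.

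For every $3$-dimensional $Z$, the space $\Sym^2Z$ injects into the forms on $\Sigma$, because the only quadratic relation among the bilinear forms has rank $4$. By semicontinuity we may then replace $Z$ by the bilinear forms through a point of $\Sigma$. The condition becomes that the restriction to $\Sigma$ be singular at that point; call this a \emph{$\Sigma$-point}. So the image of our series has dimension at most that of the subseries of $\sL_H(a)$ with one general $\Sigma$-point for each triad.

\emph{Step 3: the image.} In the first two cases, $\sL_H(a)$ is the pullback of the plane conics under a map $q$, by Proposition \ref{two}. By Lemma \ref{sq}(1), $q|_\Sigma$ is a local isomorphism at a general $\Sigma$-point. So we are counting conics with one or two general double points, and we get $3$ and $1$.

It remains to show that two general $\Sigma$-points kill $\sL_{(3,4)}(18)$. Apply Proposition \ref{horace} and Remark \ref{extra} to $(3,4)$, with the hyperplane $H'=(2,4)$ and $(a,e,b)=(12,1,5)$. Take the first $\Sigma$ inside $H'$. Support the second $\Sigma$-point at a general point of $H'$, with $\ell$ in the direction of $x_3$. On the conics, we impose a double point, then a tangent vector in the second factor, and then a general point. The first leaves the quadratic forms in two bilinear forms, the second leaves a single square by Lemma \ref{sq}(1), and the third leaves nothing. By $I(6)$ we have $\dim\sU=60-48+1=13$, and we impose $12+1$ general points of $H'$ on $\sU$. So $\sR=0$ as well.
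\end{proof}

\section{Two factors of dimension $\geq4$}\label{large}

Two products need larger clusters, and we deal with them first.

\begin{lemma}\label{five}
The products $(5,5)$ and $(5,9)$ are nonspecial.
\end{lemma}

\begin{proof}
Put $c=2$ if $m=5$ and $c=4$ if $m=9$. We first count the members of $\sL_{(4,5)}(31)$ and $\sL_{(4,9)}(58)$ which vanish on a general $\Lambda=\{o\}\times\P^{c-1}$. Apply Proposition \ref{horace} and Remark \ref{extra} with $p=4$, with $\Lambda$ disjoint from $H$, and with $(a,e,b)=(23,1,7)$ or $(42,1,15)$. Since $e+b=2m-2$, Corollary \ref{bound} and Lemma \ref{cluster}(2) give
$$\dim\sU\leq105-83+1=23\qquad\text{or}\qquad\dim\sU\leq275-234+1=42.$$
So $\sR=0$. By Proposition \ref{three}, $\dim\sT$ is $2$ or $3$. These numbers therefore bound the dimensions of the two subseries.

Now take $p=5$. For $m=5$, use $a=31$, a $2$-cluster, one $1$-cluster and $b=6$. For $m=9$, use $a=58$, a $4$-cluster, three $1$-clusters and $b=12$. The previous paragraph shows that $\dim\sT\leq1$ and $\sT=0$, respectively. On $\P^4\times\P^m$, Lemma \ref{main} applies with $(t,f,u)=(7,2,3)$ or $(15,4,6)$. So Lemma \ref{cluster}(1) gives
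$$\dim\sU\leq126-98+3=31\qquad\text{or}\qquad\dim\sU\leq330-279+7=58,$$
and $\sR=0$. Thus $\dim\sL_{(5,5)}(40)\leq1$ and $\sL_{(5,9)}(77)=0$. The virtual dimensions are $1$ and $0$.
\end{proof}

\begin{proposition}
The product $(p,m)$ is nonspecial for $4\leq p\leq m$.
\end{proposition}

\begin{proof}
We use induction on $n=p+m$, and we exclude $(4,4)$, $(5,5)$ and $(5,9)$, which are done. For $(4,7)$ we take the hyperplane in $\P^7$, so that $H=(4,6)$. Then $\rho=5$ and $(t,r_0,r)=(7,2,0)$, so Corollary \ref{bound} and Proposition \ref{step}(1) apply. In all other cases we take $Y=\P^m$. Then $H=(p-1,m)$ is nonspecial, $\rho=m+1$, and
$$\theta=\frac{(p+1)(m+1)(m+2)(p+2m)}{4n(n+1)}.$$

\emph{Step 1: independence.} The inequality $\theta+1\leq(p+1)m(m+1)/(2n)$ is equivalent to
$$(p+1)\cdot\frac{m+1}{n+1}\cdot\frac{(p-2)m-2p}{n}\geq4.$$
The left side increases with $m$. The inequality holds at $(4,13)$, $(5,8)$, $(6,7)$, and at $(p,p)$ for $p\geq7$. From these values of $m$ on, Corollary \ref{bound} gives $I(\fl\theta+1)$, and hence $I(t)$.

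In the remaining cases Lemma \ref{main} gives $I(t+1)$, with $t$ as in Table \ref{tab}. We take $u=m-1$ for $(4,5)$ and $(4,6)$. We take $u=m-2$ for $(4,8),\ldots,(4,12)$, $(5,6)$, $(5,7)$ and $(6,6)$.

\begin{table}[t]
\small
$$\begin{array}{c|ccccccccc}
m\backslash p&4&5&6&7&8&9&10&11&12\\\hline
5&\mathbf{8,3}&*\\
6&10,0&11,2&11,0\\
7&*&13,0&14,2&14,0\\
8&\mathbf{14,6}&\mathbf{16,12}&17,7&17,0&18,4\\
9&16,4&*&19,0&20,4&21,8&22,9\\
10&19,2&20,0&22,10&24,12&24,0&25,6&26,10\\
11&21,0&23,2&25,6&26,6&28,15&29,10&30,6&30,0\\
12&\mathbf{24,14}&26,5&28,3&29,2&32,16&32,0&34,11&34,3&36,18\\
13&\mathbf{26,13}&29,9&31,1\\
14&&32,14\\
15&&34,0\\
16&&37,6
\end{array}$$
\caption{The numbers $t,r_0$ for $X=(p,m)$. The starred cases were treated separately. The entries with $t<m+1+r_0$ are in bold.}\label{tab}
\end{table}

\emph{Step 2: enough points outside $H$.} By Step 1, Proposition \ref{step} and Corollary \ref{crude}, we are done whenever $t\geq m+1+r_0$. This holds if $\theta\geq p+2m$, that is, if
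$$(p+1)\cdot\frac{(m+1)(m+2)}{n(n+1)}\geq4.$$
Again the left side increases with $m$. The inequality holds at $(4,24)$, $(5,17)$, $(6,14)$, at $(p,13)$ for $7\leq p\leq12$, and at $(p,p)$ for $p\geq13$. If $p=4$ and $14\leq m\leq23$, then $r_0=26-m$ and $\theta\geq2m$. So $t\geq 2m$ and $t-r_0\geq3m-26\geq m+1$. All other cases appear in Table \ref{tab}, where only the five bold entries fail the test.

\emph{Step 3: the five remaining cases.} For $(4,5)$ and $(4,8)$ we have $r=5$ and $r=12$, and parts (1) and (2) of Proposition \ref{step} apply. For $(4,12)$, $(4,13)$ and $(5,8)$ we have $r=5$, $9$ and $7$, and parts (1) and (3) apply.
\end{proof}

\section{Three or more factors}\label{many}

Among products of three factors, $(1,1,m)$ is the delicate one, since the hyperplane $(1,m)$ has a long range of special series. We get past it with a cluster of the largest possible size.

\begin{proposition}\label{oneone}
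Let $X=(1,1,m)$ and $s=2m+2+b$, with $0\leq b\leq\fl{5m/2}$. Then
$$\dim\sL_X(s)\leq\max\{\vdim\sL_X(s),\ \dim\sL_{(1,m)}(b)\}.$$
In particular, Theorem A holds for $X$.
\end{proposition}

\begin{proof}
Let $x$ and $\tau$ be affine coordinates on the two lines, let $H=\{x=0\}$, and put $Q=\binom{m+2}2$. Apply Proposition \ref{horace} with $a=m+1$ and an $(m+1)$-cluster in $x=\tau=0$. By Proposition \ref{one} and Lemma \ref{sq}(1), we have $\sT=0$.

The members of $\sR$ vanish on the span $x=\tau=0$ of the cluster. Setting $w=\tau/x$, we can write them as
$$F=xA+\tau B=x(A+wB),$$
where $A(\tau,y)$ and $B(\tau,y)$ are quadratic in $y$, and have degree at most $2$ and $1$ in $\tau$. The polynomials $A+wB$ form a space of dimension $5Q$.

\emph{Step 1: $\fl{5m/2}$ general double points are independent on this space.} We use the coordinates $(\tau,w,y)$, and put $m+1$ of the points on $\tau=0$. By Lemma \ref{blocks}(1), they force the restriction to $\tau=0$ to vanish, and they use exactly $2Q$ conditions to do so. After dividing by $\tau$ we have the forms of bidegree $(1,2)$ on $\P^2\times\P^m$, with $\fl{3m/2}-1$ double points and $m+1$ simple points on $\tau=0$. By Lemma \ref{blocks}(2) the double points are independent, and they leave a series of dimension at least $m+6$. Its members divisible by $\tau$ correspond to quadrics on $\P^m$ singular at $\fl{3m/2}-1$ general points, a space of dimension at most $3$. So the simple points are independent too.

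\emph{Step 2: the conditions along $H$.} Let $E$ be the space of polynomials $A+wB$ singular at the $b$ points. By Step 1,
$$\dim E=5Q-b(m+3)=\vdim\sL_X(s)+2m+2.$$
The map $A+wB\mapsto B$ has kernel $\sL_{(1,m)}(b)$ on $E$; call its image $E'$. The series $\sR$ is cut out in $E$ by requiring $B$ to vanish at $m+1$ general points of $\{0\}\times\P^m$ and at $m+1$ general points of $\P^1\times\P^m$.

Translation in $\tau$, with $w$ fixed, preserves the space of all $A+wB$. As the $b$ points are general, the restrictions of $E'$ to $\tau=0$ and to $\tau=1$ have the same dimension $d$. Since $B$ is linear in $\tau$, we have $\dim E'\leq2d$. If $d\geq m+1$, the first $m+1$ points are independent on $E'$. If $d\leq m$, they leave a subspace of dimension at most $d$, which the other points kill. In both cases what remains of $E'$ has dimension $\max\{\dim E'-2m-2,0\}$. This proves the inequality.

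\emph{Step 3: the critical values of $s$.} We have $N(X)/(n+1)=9m/2+9/(m+3)$. Let $m\geq4$, and let $s$ be this number rounded up or down. Then $b\leq\fl{5m/2}$. Also $b\geq2m+2$, so that $\sL_{(1,m)}(b)=0$, except for $(m,s)=(4,19)$ and $(5,23)$. In those cases $\dim\sL_{(1,m)}(b)=1$, while the virtual dimensions are $2$ and $5$. So $X$ is nonspecial.

For $m=1,2,3$ and $s=4m+2$, we have $\dim\sL_{(1,m)}(b)=3$ and the virtual dimensions are $3$, $4$ and $6$. These series are therefore nonspecial. For $s=4m+3$ the dimension is at most $1$: use the inequality if $m=2,3$, and Lemma \ref{sq}(3) if $m=1$. Lemma \ref{sq} gives the rest.
\end{proof}

\begin{lemma}\label{onetwotwo}
The product $(1,2,2)$ is nonspecial.
\end{lemma}

\begin{proof}
We must show $\sL_X(18)=0$. Take $p=1$, $a=6$, a $3$-cluster and $b=9=\rho$. Then $\sT=0$ by Proposition \ref{two} and Lemma \ref{sq}(1), and it suffices to show $\dim\sU\leq6$. Write $F=x_0A+x_1B$, and specialize six of the nine points to $x_0=0$ and three to $x_1=0$. Then $B$ has six double points and three simple points, which leaves dimension $3$. The form $A$ is singular at three general points and at the cluster, and it has six simple points. We claim the singularities impose $15+12$ conditions, which again leaves $36-27-6=3$.

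Write $A=\sum_{i\leq j}f_{ij}(\xi)y_iy_j$, and put the $i$th general point at the $i$th coordinate point in both factors. The $15$ conditions say that $f_{ii}$ does not involve $\xi_i$, and that $f_{ij}$ has no terms $\xi_i^2$ or $\xi_j^2$. Let the cluster lie over $\xi=(1,1,1)$. At this point the values of the $f_{ii}$ and the $1$-jets of the $f_{ij}$ with $i<j$ are still arbitrary. Hence the six values of the $f_{ij}$, together with the two $\xi$-derivatives of $A$ at each of three general points $y$, are independent. These are the $12$ conditions of the cluster.
\end{proof}

\begin{proof}[Proof of Theorem A]
It remains to show that $X$ is nonspecial if it has at least three factors and is not $(1,1,m)$ or $(1,2,2)$. We assume the theorem in smaller dimension, and write $X=\P^p\times Y$ with $\P^p$ a smallest factor. Then $p\leq\nu/2$, and $Y$ is not of the form $(1,m)$. Put $t'=\fl\theta+1$ and $u=\lceil t'/(p+1)\rceil$. We have
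\begin{equation}\label{fit}
u\nu+t'\leq\frac{t'(n+1)+p\nu}{p+1}\leq M-\frac{Mp}{2n}+\nu+1.
\end{equation}

\emph{Case 1: $Y$ is nonspecial.} Then $H$ is nonspecial too: either $H=Y$, or $H$ has at least three factors and at most one of them is a line. We claim $M\geq2(\nu+1)^2$. This holds for $(3,5)$, $(4,4)$, $(1,1,4)$, $(1,2,2)$ and $(1,1,1,1)$. Every other $Y$ is reached from one of these by repeatedly raising some $n_i\geq0$ by one. Such a step multiplies $M$ by $1+2/(n_i+1)$, which is at least $1+2/\nu\geq(\nu+2)^2/(\nu+1)^2$. The claim follows, and we also see that $\nu\geq4$.

Now $Mp\geq2n(\nu+1)$, so \eqref{fit} gives $u\nu+t'\leq M$. In particular $u(\nu+1)\leq M$, and $u$ double points are independent on $Y$. Since $\rho-1<M/(\nu+1)$, Lemma \ref{split} and Corollary \ref{crude} apply once we know that $\theta-M/(\nu+1)\geq n$. For $p=1$, we have $n\geq5$ and
$$\theta-\frac M{\nu+1}=\frac{M(n-2)}{n(n+1)}\geq\frac{2n(n-2)}{n+1}\geq n.$$
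For $p\geq2$, we have $(2n-p)/(2n)\geq5/6$ and $(\nu+1)/(n+1)\geq2/3$, so
$$\theta-\frac M{\nu+1}\geq\frac{5p-4}9\cdot\frac M{\nu+1}\geq\frac{2(5p-4)}9(\nu+1)\geq\nu+p.$$

\emph{Case 2: $X=(1,2,m)$ with $m\geq4$, $m\neq6$.} Here $a=3m$, $r_0=6$, $\rho=3m+3$ and $t=6m-9+\fl{54/(m+4)}$, so $t\geq\rho+r_0$. Let $j=1$ for $m=4,5$, let $j=2$ for $7\leq m\leq14$, and let $j=3$ for $m\geq15$. Then $t+1\leq6m-2j$ and $t+1\leq(j+3)(m+2)$. So Lemma \ref{split} with $u=3m-j$ gives $I(t+1)$, and Proposition \ref{step} applies.

\emph{Case 3: $X=(2,2,m)$ with $m\geq3$.} The hyperplane $(1,2,m)$ is nonspecial, and
$$n+\rho-1=4m+6\leq\theta=\frac{9(m+1)(m+2)(m+3)}{(m+4)(m+5)}\leq9m-1.$$
Thus $u\leq3m$, and $u$ double points are independent on $Y$. Also $M\geq n(\nu+1)$, so \eqref{fit} and Lemma \ref{split} give $I(t')$. Corollary \ref{crude} applies.

\emph{Case 4: the other products.} Twelve products are left. We decompose them as in the following table, where $\P^p$ is no longer always a smallest factor.
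$$\begin{array}{c|cc|cccccc}
X&p&Y&\rho&a&r_0&t&r&u\\\hline
(1,2,3)&3&(1,2)&6&18&0&7&5&2\\
(1,2,6)&6&(1,2)&6&42&0&8&4&2\\
(2,2,2)&2&(2,2)&9&18&0&12&6&5\\
(1,3,3)&3&(1,3)&8&25&5&12&4&4\\
(2,3,3)&2&(3,3)&16&37&4&29&6&10\\
(3,3,3)&3&(3,3)&16&66&6&34&0&9\\
(1,3,4)&1&(3,4)&20&18&6&32&0&16\\
(2,3,4)&2&(3,4)&20&50&0&40&0&14\\
(3,3,4)&3&(3,4)&20&90&0&46&4&12\\
(1,1,1,1)&1&(1,1,1)&8&6&3&10&1&5\\
(1,1,1,2)&1&(1,1,2)&12&10&4&17&0&9\\
(1,1,1,3)&1&(1,1,3)&16&14&6&24&4&13
\end{array}$$
In the rows with $r\leq1$, Lemma \ref{split} with the listed $u$ gives $I(t)$, and Proposition \ref{step}(1) applies. In the other rows it gives $I(t+1)$, and parts (1) and (2) apply.
\end{proof}

\end{document}
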